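\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\PW}{{\mc P\hspace*{-1pt}W}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\renewcommand{\Im}{\IM}
\renewcommand{\Re}{\RE}
\newcommand{\heading}[1]{\begin{flushleft}\textbf{#1}\end{flushleft}\vspace*{-2mm}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newenvironment{proofof}[1]{\begin{proof}[Proof (of #1)]}{\end{proof}}

\begin{document}

{\Large\bf
\begin{flushleft}
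Majorization and summability of non-harmonic Fourier series
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\begin{abstract}
\noindent
We characterize the complete and minimal systems of exponentials in $L^2(-\pi,\pi)$ whose Fourier series can be summed by a linear method. Let $G$ be the generating function of the system. A method exists if and only if there is a weight $v$ such that the Hilbert transform is bounded from $L^2(|G|^{-2})$ to $L^2(v^2)$ and $\int|G|v\,(1+|x|)^{-1}dx=\infty$. An equivalent condition is that $G$ has no majorant of a certain form on the real line. As an application we show that hereditary completeness does not imply summability, even for real and separated frequencies.
\end{abstract}
\begin{flushleft}
{\small{\bf AMS Classification Numbers:} 42C30, 42A24, 46E22, 30D15, 42A50}
\end{flushleft}

\section{Introduction}

The study of non-harmonic Fourier series goes back to the book of Paley and Wiener \cite{PW}. Let $\Lambda\subseteq\bb C$ be \emph{exact}, meaning that the system $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ is complete and minimal in $L^2(-\pi,\pi)$. Then every $f\in L^2(-\pi,\pi)$ has a Fourier series
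\[
 f\sim\sum_{\lambda\in\Lambda}c_\lambda(f)e^{i\lambda t},
\]
and by a theorem of Young \cite{Y} this series determines $f$. The basic problem of the subject is how to recover $f$ from it. The most favourable case, that of unconditional bases, was settled by Pavlov, Hru\v s\v c\"ev, Nikolski and Minkin \cite{HNP,M}. Their answer combines a Carleson condition on $\Lambda$ with a Muckenhoupt condition on the \emph{generating function} $G$, the entire function of exponential type $\pi$ whose zero set is $\Lambda$.

When the series diverges, one may try to sum it as Fej\'er summed ordinary Fourier series.

\begin{definition}
For a finitely supported function $m:\Lambda\to\bb C$ put
\[
 S_mf:=\sum_{\lambda\in\Lambda}m(\lambda)c_\lambda(f)e^{i\lambda t}.
\]
A \emph{linear summation method} for $\Lambda$ is a sequence $(m_n)$ of such functions with $S_{m_n}f\to f$ in $L^2(-\pi,\pi)$ for every $f$. We call $\Lambda$ \emph{hereditarily complete} if every $f$ lies in the closure of $\{S_mf\}_m$.
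\end{definition}

\noindent
In the second notion the multipliers may depend on $f$, so it is implied by the existence of a summation method. Two questions arise.

\medskip\noindent
$*$ {\it Which exact sets $\Lambda$ have a linear summation method?}

\medskip\noindent
$*$ {\it Does every hereditarily complete set have one?}

\medskip
Belov and Lyubarskii \cite{BL} constructed a summation method whenever $|G|^2$ is a Muckenhoupt $A_2$ weight. In the opposite direction, Baranov, Belov and Borichev \cite{BBB} found exact sets which are not even hereditarily complete. Baranov, Belov and Kulikov \cite{BBK} treated generating functions that are small off a lacunary family of intervals. Under some technical assumptions they showed that hereditary completeness is then governed by the logarithmic length of these intervals. For abstract systems in a Hilbert space the second question has a negative answer, see \cite{LW,AS,KLP}. For exponentials, to our knowledge, both questions have been open.

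Our starting point is the paper \cite{BW} of Baranov and Woracek, where membership in a subspace of a de~Branges space is detected by majorization. They attach to a pair of functions an entire function built from difference quotients, following de~Branges \cite[Theorem 26]{dB}, and prove that it vanishes. To control behaviour along horizontal rays they use weak type estimates. We apply both devices to series of such pairs in the Paley--Wiener space. It turns out that summability is itself a question of majorization, with majorants that are Cauchy integrals of the functions $Gh$, $h\in L^2(\bb R)$.

We answer the first question completely. A linear summation method exists if and only if there is a function $v\ge0$ such that the Hilbert transform $u\mapsto\tilde u$ satisfies
\[
 \int_{\bb R}|\tilde u|^2v^2\,dx\le C\int_{\bb R}\frac{|u|^2}{|G|^2}\,dx,
 \qquad\text{and}\qquad
 \int_{\bb R}\frac{|G(x)|v(x)}{1+|x|}\,dx=\infty .
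\]
No assumption is made on the location or the separation of $\Lambda$. The choice $v=1/|G|$ gives the theorem of \cite{BL}. The answer to the second question is negative. We exhibit a family of real separated sets $\Lambda_\gamma$ which have a summation method exactly for $\gamma\le1$, and which remain hereditarily complete up to $\gamma=\frac32$.

The paper is arranged as follows. Section 2 fixes notation and puts the problem into dual form. In Section 3 we introduce the majorants and the weights, and prove that they are dual to each other. Section 4 contains the criterion and some explicit consequences, and Section 5 the sets $\Lambda_\gamma$. The weak type argument is given in Appendix A. Appendix B lists the results in a table.

\section{Preliminaries}

\heading{I. Cauchy integrals}
We write $L^2=L^2(\bb R)$ and $\|\cdot\|$ for its norm, $[F,H]:=\int_{\bb R}FH\,dx$, and $F^\#(z):=\overline{F(\bar z)}$. The notation $a\lesssim b$ means $a\le Cb$ with a constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The \emph{logarithmic length} of $e\subseteq\bb R$ is $\int_e(1+|x|)^{-1}dx$. For the Hardy spaces $H^p=H^p(\bb C^+)$ and outer functions we refer to \cite{Ga}.

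If $u/(x+i)\in L^1(\bb R)$, the integral
\[
 \frac1{2\pi i}\int_{\bb R}\frac{u(t)}{t-z}\,dt
\]
defines a function $\mc Cu$ in $\bb C^+$ and a function $\mc C_-u$ in $\bb C^-$. Both tend to $0$ along the imaginary axis. Their boundary values satisfy
\begin{equation}\label{plemelj}
 u=\mc Cu-\mc C_-u,\qquad i\tilde u=\mc Cu+\mc C_-u,\qquad \mc C_-u=-\overline{\mc C\bar u}.
\end{equation}
Kolmogorov's weak type estimate states that
\begin{equation}\label{weak}
 \big|\{x\in\bb R:\ |\mc Cu(x)|>a\}\big|\lesssim a^{-1}\|u\|_{L^1},\qquad a>0.
\end{equation}
For an interval $J$ we denote by $P_J$ the orthogonal projection of $L^2$ onto the functions of the form $\int_J\hat u(\xi)e^{i\xi x}d\xi$. On $L^2$ we have $\mc C=P_{[0,\infty)}$.

\heading{II. Exact sets and generating functions}
The Paley--Wiener space $\PW$ consists of the entire functions
\begin{equation}\label{fourier}
 F(z)=\int_{-\pi}^{\pi}u(t)e^{izt}\,dt,\qquad u\in L^2(-\pi,\pi).
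\end{equation}
These are the functions of exponential type at most $\pi$ which are square integrable on one, and then on every, horizontal line. For $F,H\in\PW$ we have $[F,H]=\sum_{n\in\bb Z}F(n)H(n)$.

A set $\Lambda$ is exact if and only if for each $\lambda\in\Lambda$ there is exactly one $G_\lambda\in\PW$ which equals $1$ at $\lambda$ and $0$ at the other points of $\Lambda$. From now on $\Lambda$ is exact and $\lambda_0\in\Lambda$ is fixed. The generating function is, up to a constant factor, $G=(z-\lambda_0)G_{\lambda_0}$. Its zeros are simple and are precisely the points of $\Lambda$, since otherwise division by a zero would produce a nonzero element of $\PW$ vanishing on $\Lambda$. Thus
\[
 G_\lambda(z)=\frac{G(z)}{G'(\lambda)(z-\lambda)},\qquad G_0(z):=\frac{G(z)}{z-\lambda_0}\in\PW .
\]
In particular $G/(x+i)\in L^2\cap L^\infty$. For $h\in L^2$ we have
\[
 \mc C(Gh)(z)=(z+i)\,\mc C\Big(\frac{Gh}{t+i}\Big)(z)+\frac1{2\pi i}\int_{\bb R}\frac{Gh}{t+i}\,dt ,
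\]
and therefore
\begin{equation}\label{cont}
 h\mapsto\frac{\mc C(Gh)}{z+i}\quad\text{is a bounded operator from $L^2$ to $H^2$.}
\end{equation}
The analogous statement holds for $\mc C_-$, with $z-i$ in place of $z+i$.

\heading{III. The dual form of the problem}
Pair $L^2(-\pi,\pi)$ with itself by $\int fu\,dt$, and pass from $u$ to $F$ by \eqref{fourier}. Then the transpose of $S_m$ becomes the operator
\[
 M_mF:=\sum_{\lambda\in\Lambda}m(\lambda)F(\lambda)G_\lambda,\qquad F\in\PW .
\]
If $(m_n)$ is a summation method, the uniform boundedness principle gives
\begin{equation}\label{method}
 \sup_n\|M_{m_n}\|<\infty,\qquad [M_{m_n}F,H]\to[F,H]\quad(F\in\PW,\ H\in L^2).
\end{equation}

\begin{definition}
A finite or infinite sequence of pairs $(F_j,H_j)\in\PW\times L^2$ with $\sum_j\|F_j\|\,\|H_j\|<\infty$ is an \emph{annihilating family} if
\[
 \sum_jF_j(\lambda)\,[G_\lambda,H_j]=0,\qquad\lambda\in\Lambda .
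\]
Its \emph{trace} is the number $\sum_j[F_j,H_j]$.
\end{definition}

The next lemma is a standard piece of duality theory; compare \cite{AS,KLP}.

\begin{lemma}\label{dual}
\begin{enumerate}[$(i)$]
\item $\Lambda$ has a linear summation method if and only if every annihilating family has trace $0$. The method can then be chosen with $\|S_{m_n}\|\le1$.
\item $\Lambda$ is hereditarily complete if and only if every annihilating family consisting of a single pair $(F,H)\in\PW\times\PW$ has trace $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
An annihilating family satisfies $\sum_j[M_mF_j,H_j]=0$ for all $m$. If a method exists, \eqref{method} and dominated convergence show that the trace is $0$.

Conversely, let $\mc A$ be the space of all operators $M_m$. It is a subspace of the compact operators on $\PW$. Every bounded functional on the compact operators has the form $M\mapsto\sum_j[MF_j,H_j]$ with $\sum_j\|F_j\|\|H_j\|<\infty$, and their bidual is the space of all bounded operators. Our assumption says that the identity $I$ belongs to $\mc A^{\perp\perp}$, which is isometrically the bidual of $\mc A$. By Goldstine's theorem there is a net of contractions $M_m$, and hence of contractions $S_m$, converging weakly to $I$. It converges strongly, because
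\[
 \|S_mf-f\|^2\le2\|f\|^2-2\Re(S_mf,f).
\]
The strong topology is metrizable on the set of contractions, so the net can be replaced by a sequence.

For $(ii)$ associate with $f$ the function $H(x)=\frac1{2\pi}\int_{-\pi}^\pi f(t)e^{-ixt}dt$ in $\PW$. Then $[F,H]=\int fu\,dt$ and $c_\lambda(f)=[G_\lambda,H]$, and the assertion is the Hahn--Banach theorem.
\end{proof}

\heading{IV. Difference quotients}
For $F\in\PW$ and $H\in L^2$ consider the entire function
\[
 \Psi_{F,H}(z):=\int_{\bb R}\frac{F(t)G(z)-G(t)F(z)}{t-z}\,H(t)\,dt .
\]
Up to conjugation of $H$, the quotient $\Psi_{F,H}/G$ is given by the formula for the function $\Phi_{F,H}$ in \cite[Section 4]{BW}. Directly from the definition,
\begin{align}
 \Psi_{F,H}(\lambda)&=-G'(\lambda)F(\lambda)\,[G_\lambda,H],&&\lambda\in\Lambda,\label{psi1}\\
 \Psi_{F,H}&=2\pi i\,\big(G\,\mc C(FH)-F\,\mc C(GH)\big)&&\text{in $\bb C^+$ and a.e.\ on $\bb R$.}\label{psi2}
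\end{align}

\begin{lemma}\label{const}
For every annihilating family, $\sum_j\Psi_{F_j,H_j}$ converges locally uniformly to a constant multiple of $G$.
\end{lemma}
\begin{proof}
Substituting $G=(z-\lambda_0)G_0$ we obtain
\begin{gather*}
 \Psi_{F,H}(z)=(z-\lambda_0)B(z)-[G_0,H]\,F(z),\\
 B(z):=\int_{\bb R}\frac{F(t)G_0(z)-G_0(t)F(z)}{t-z}\,H(t)\,dt .
\end{gather*}
For $|\Im z|\ge1$ the Schwarz inequality gives
\[
 |B(z)|\le\|H\|\big(\|F\|\,|G_0(z)|+\|G_0\|\,|F(z)|\big).
\]
In the strip $|\Im z|\le1$ the function $B$ is bounded, since $F$, $G_0$ and their derivatives are bounded there. So $B$ has exponential type at most $\pi$, and integration over $\bb R+i$ shows that $B\in\PW$ with $\|B\|\lesssim\|F\|\|H\|$.

Consequently $\Psi:=\sum_j\Psi_{F_j,H_j}$ converges and belongs to $\PW+z\PW$. By \eqref{psi1} it vanishes on $\Lambda$. Hence $\Psi/(z-\lambda_0)$ is an element of $\PW$ vanishing on $\Lambda\setminus\{\lambda_0\}$, that is, a multiple of $G_0$.
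\end{proof}

\section{Majorants and admissible weights}

We now introduce the two objects which occur in the criterion. Both depend only on the modulus of $G$ on $\bb R$.

\begin{definition}
Let $X_G$ be the set of measurable functions $u$ on $\bb R$ for which there exist $f,h\in L^2$ with
\[
 |u|\le|f|\cdot|\mc C(Gh)|\quad\text{a.e.}
\]
Let $\|u\|_{X_G}$ be the infimum of $\|f\|\|h\|$ over all such pairs. A measurable function $v\ge0$ is an \emph{admissible weight} if for some constant $C$
\begin{equation}\label{adm}
 \|v\,\mc C(Gh)\|\le C\|h\|,\qquad h\in L^2 .
\end{equation}
\end{definition}

\begin{remark}\label{hilbert}
If $v$ is admissible, then $|G|v$ is bounded. Indeed, by the last formula in \eqref{plemelj}, the estimate \eqref{adm} also holds for $\mc C_-$. Subtracting gives $\|vGh\|\le2C\|h\|$. Adding gives the two-weight inequality
\begin{equation}\label{twoweight}
 \int_{\bb R}|\tilde u|^2v^2\,dx\lesssim\int_{\bb R}|u|^2|G|^{-2}\,dx .
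\end{equation}
Conversely, assume \eqref{twoweight} and let $u\in L^2$ have finite right-hand side. Apply the inequality to $ue^{iNx}$. As $N\to+\infty$, the Hilbert transform of this function differs from $-iue^{iNx}$ by $o(1)$ in $L^2$. Fatou's lemma shows that $|G|v$ is bounded, and \eqref{adm} follows from \eqref{plemelj}.

Thus \eqref{adm} and \eqref{twoweight} are equivalent. Two-weight inequalities for the Hilbert transform have been characterized in complex terms in \cite{CS} and in real terms in \cite{LSSU,L}. We shall not need these results.
\end{remark}

\begin{theorem}\label{XX}
A measurable function $u$ belongs to $X_G$ if and only if $\int_{\bb R}|u|v\,dx<\infty$ for every admissible weight $v$.
\end{theorem}

\noindent
The proof rests on a lemma of Fej\'er--Riesz type. The mechanism behind it is the invariance of ranges of co-analytic Toeplitz operators under other such operators, cf.\ \cite{S}.

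\begin{lemma}\label{FR}
Let $h_1,h_2\in L^2$, and assume that the functions $\phi_j:=\mc C(Gh_j)$ are not both zero. Let $\phi$ be an outer function with $|\phi|^2=|\phi_1|^2+|\phi_2|^2$ on $\bb R$. Then $\phi=\mc C(Gh)$ for some $h$ with $\|h\|^2\le\|h_1\|^2+\|h_2\|^2$.
\end{lemma}
\begin{proof}
By \eqref{cont}, such a function $\phi$ exists and $\phi/(z+i)\in H^2$. The quotients $I_j:=\phi_j/\phi$ belong to $H^\infty$, and $|I_1|^2+|I_2|^2=1$ on $\bb R$. Put $h:=\bar I_1h_1+\bar I_2h_2$. Then $|h|^2\le|h_1|^2+|h_2|^2$, and by \eqref{plemelj}
\[
 Gh=\phi-\psi,\qquad\psi:=I_1^\#\,\mc C_-(Gh_1)+I_2^\#\,\mc C_-(Gh_2).
\]
Hence $\phi-\mc C(Gh)=\psi-\mc C_-(Gh)$ on $\bb R$. Call this function $\Xi$, and let $a$ be the value of the right side at $-i$. Then $(\Xi-a)/(x+i)$ belongs to the Hardy spaces of both half-planes, so $\Xi=a$. Since the right side tends to $0$ along the negative imaginary axis, $a=0$.
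\end{proof}

We also use the Lorentz--Luxemburg theorem \cite[\S71]{Z}. Let $X$ be a normed lattice of measurable functions on $\bb R$ which contains every function whose modulus is dominated by one of its elements, and which contains a strictly positive function. Assume the \emph{Fatou property}: if $0\le u_n\uparrow u$ and $\|u_n\|_X\le1$, then $u\in X$ and $\|u\|_X\le1$. The theorem states that, with $\|u\|_X=\infty$ for $u\notin X$,
\[
 \|u\|_X=\sup_{\|v\|_{X'}\le1}\int|uv|\,dx,\qquad\text{where}\quad
 \|v\|_{X'}:=\sup_{\|u\|_X\le1}\int|uv|\,dx .
\]

\begin{proofof}{Theorem \ref{XX}}
\step{Step 1: $X_G$ is a normed lattice.}
Let $|u_j|\le|f_j||\phi_j|$ for $j=1,2$, where $\phi_j=\mc C(Gh_j)$. By rescaling we may assume $\|f_j\|=\|h_j\|$. With $\phi$ as in Lemma \ref{FR},
\[
 |u_1+u_2|\le\big(|f_1|^2+|f_2|^2\big)^{1/2}|\phi| .
\]
This proves the triangle inequality. By \eqref{cont} we have $\int|u|\,|x+i|^{-1}dx\lesssim\|u\|_{X_G}$, so $\|\cdot\|_{X_G}$ is a norm. Choose $h_0$ with $\mc C(Gh_0)\ne0$. Then $u_0:=|\mc C(Gh_0)/(x+i)|$ belongs to $X_G$, is positive a.e., and $\log u_0$ is Poisson summable.

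\step{Step 2: The Fatou property.}
Let $0\le u_n\uparrow u$ and $\|u_n\|_{X_G}\le1$. Fix $\varepsilon>0$ and put $\beta:=1+2\varepsilon\|u_0\|_{X_G}$. By Lemma \ref{FR}, applied with $h_2=0$, we can write
\[
 u_n+\varepsilon u_0=|f_n\phi_n|,\qquad\phi_n=\mc C(Gh_n)\text{ outer},\quad\|h_n\|\le1,\quad\|f_n\|\le\beta .
\]
The function $\log|f_n|$ is Poisson summable, so $f_n$ may be taken to be an outer function in $H^2$. Pass to a subsequence along which $f_n\to f$ and $h_n\to h$ weakly. Then $f_n\phi_n\to f\,\mc C(Gh)$ pointwise in $\bb C^+$.

Now $\log|f_n\phi_n|$ is the Poisson integral of $\log(u_n+\varepsilon u_0)$. By monotone convergence, $\log|f\,\mc C(Gh)|$ is the Poisson integral of $\log(u+\varepsilon u_0)$. Taking boundary values gives $u+\varepsilon u_0=|f\,\mc C(Gh)|$ a.e. Thus $\|u\|_{X_G}\le\beta$, and we let $\varepsilon\to0$.

\step{Step 3: Conclusion.}
By the definition of $X_G$, the number $\|v\|_{X_G'}$ is the best constant in \eqref{adm}. So $\int|u|v\,dx<\infty$ whenever $u\in X_G$ and $v$ is admissible. If $u\notin X_G$, the Lorentz--Luxemburg theorem provides weights $v_n$ which satisfy \eqref{adm} with $C=1$ and $\int|u|v_n\,dx\ge4^n$. Then $v:=\sum_n2^{-n}v_n$ is admissible and $\int|u|v\,dx=\infty$.
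\end{proofof}

Here are two sources of admissible weights.

\begin{example}\label{exA2}
Let $w$ be an $A_2$ weight with $|G|^2\le w$. The Hilbert transform is bounded in $L^2(w^{-1})$, see \cite[Chapter VI]{Ga}. Hence $v=w^{-1/2}$ is admissible.
\end{example}

\begin{example}\label{exq}
Let $a\in\bb R$ and
\begin{equation}\label{q}
 q(z):=a+\frac1\pi\int_{\bb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)|G(t)|^2\,dt,\qquad z\in\bb C\setminus\bb R .
\end{equation}
Then $v:=|G|/|q|$ is admissible, where $q$ is taken with its boundary values from $\bb C^+$. This estimate is known from the theory of rank one perturbations, cf.\ \cite{LT}. We recall the argument.

Take nonreal points $\zeta_j$, no two of them conjugate, and put
\[
 r(z):=\sum_j\frac{c_j}{z-\zeta_j},\qquad r_1(z):=\sum_j\frac{c_jq(\zeta_j)}{z-\zeta_j},\qquad h:=\bar Gr ,
\]
with finite sums. Such functions $h$ are dense in $L^2$ by \eqref{plemelj}, and $2i\,\mc C(Gh)=qr-r_1$. The function $-1/q$ has positive imaginary part in $\bb C^+$, with boundary values $v^2$. Its Herglotz representation gives
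\begin{align*}
 \int_{\bb R}|r_1|^2v^2\,dx&\le\pi\sum_{j,k}c_j\bar c_k\,q(\zeta_j)q(\bar\zeta_k)\,
 \frac{q(\bar\zeta_k)^{-1}-q(\zeta_j)^{-1}}{\zeta_j-\bar\zeta_k}\\
 &=\pi\sum_{j,k}c_j\bar c_k\,\frac{q(\zeta_j)-q(\bar\zeta_k)}{\zeta_j-\bar\zeta_k}=\|h\|^2 .
\end{align*}
Also $\|vqr\|=\|h\|$. Hence $\|v\,\mc C(Gh)\|\le\|h\|$. This extends to all $h\in L^2$ by \eqref{cont} and Fatou's lemma.
\end{example}

\section{The criterion for summability}

The following statement is the main result of the paper.

\begin{theorem}\label{main}
Let $\Lambda\subseteq\bb C$ be exact, with generating function $G$. Then the following are equivalent.
\begin{enumerate}[$(i)$]
\item $\Lambda$ has a linear summation method.
\item There is a weight $v\ge0$ which satisfies the two-weight inequality \eqref{twoweight} and
\[
 \int_{\bb R}\frac{|G(x)|v(x)}{1+|x|}\,dx=\infty .
\]
\item There are no functions $f,h\in L^2$ such that
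\[
 \frac{|G(x)|}{|x+i|}\le|f(x)|\cdot|\mc C(Gh)(x)|\quad\text{for a.e.\ }x\in\bb R .
\]
\end{enumerate}
If these conditions hold, the method can be chosen so that all operators $S_{m_n}$ are contractions.
\end{theorem}

\begin{remark}
\hspace*{0pt}
\begin{enumerate}[$(i)$]
\item Nothing changes if the functions $m_n$ may have infinite support, provided each series $S_{m_n}f$ converges for all $f$ in some fixed order. The operators $S_{m_n}$ are then strong limits of uniformly bounded finite multipliers, and the first paragraph of the proof of Lemma \ref{dual} still applies.
\item Multiplication by $e^{-at}$, $a\in\bb R$, is an isomorphism of $L^2(-\pi,\pi)$ which turns $\Lambda$ into $\Lambda+ia$. So the criterion may be checked on any horizontal line.
\end{enumerate}
\end{remark}

The equivalence of $(ii)$ and $(iii)$ is Theorem \ref{XX}. To show that $(i)$ implies $(iii)$, we must convert a factorization in the Hardy space into information about $\PW$. This is done by cutting the spectra of the two factors at complementary points, and averaging over the position of the cut. A related splitting of the spectrum appears in Rochberg's work \cite{R} on Toeplitz operators in the Paley--Wiener space.

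\begin{lemma}\label{fejer}
Let $f\in H^2$, $h\in L^2$ and $\phi:=\mc C(Gh)$. For $0\le\eta\le2\pi$ put
\[
 \phi_\eta(z):=\frac1{2\pi i}\int_{\bb R}\frac{1-e^{i\eta(z-t)}}{t-z}\,G(t)h(t)\,dt ,
\]
and let $K(x):=\big(\frac{\sin\pi x}{\pi x}\big)^2$. Then
\[
 \frac1{2\pi}\int_0^{2\pi}\big(P_{[0,2\pi-\eta]}f\big)(x)\,\phi_\eta(x)\,d\eta=\big(K*(f\phi)\big)(x),\qquad x\in\bb R .
\]
\end{lemma}
\begin{proof}
Assume first that $h$ has compact support. Then $\phi\in H^2$ and $\phi_\eta=P_{[0,\eta]}\phi$. Convolution with $K$ is the Fourier multiplier $(1-|\xi|/2\pi)_+$. For $\xi,\xi'\ge0$, the set of $\eta$ with $\xi'\le\eta\le2\pi-\xi$ has length $(2\pi-\xi-\xi')_+$. So both sides are equal to
\[
 \int_0^\infty\!\!\int_0^\infty\Big(1-\frac{\xi+\xi'}{2\pi}\Big)_+\hat f(\xi)\,\hat\phi(\xi')\,e^{i(\xi+\xi')x}\,d\xi\,d\xi' .
\]
For fixed $x$ both sides depend continuously on $h\in L^2$. On the left, the kernel defining $\phi_\eta(x)$ is $O((1+|t|)^{-1})$ uniformly in $\eta$. On the right we use \eqref{cont} and the boundedness of $t\mapsto(t+i)K(x-t)$.
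\end{proof}

\begin{proofof}{Theorem \ref{main}}
By Remark \ref{hilbert}, the weights in $(ii)$ are the admissible ones, and $(iii)$ says that $G/(x+i)\notin X_G$. So $(ii)$ and $(iii)$ are equivalent by Theorem \ref{XX}. The last assertion is contained in Lemma \ref{dual}.

\step{Step 1: $(ii)$ implies $(i)$.}
Suppose that $(i)$ fails, and let $v$ be any admissible weight. By Lemma \ref{dual} there is an annihilating family $(F_j,H_j)$ with nonzero trace. Thus $c:=\sum_jF_jH_j\in L^1$ satisfies $\int c\,dx\ne0$.

Sum \eqref{psi2} over $j\le n$. By \eqref{weak}, the functions $\mc C(\sum_{j\le n}F_jH_j)$ converge to $\mc Cc$ in measure, hence a.e.\ along a subsequence. In view of Lemma \ref{const} there is a constant $\kappa$ such that
\[
 |G|\,|\mc Cc+\kappa|\le\sum_j|F_j|\,|\mc C(GH_j)|\quad\text{a.e.\ on }\bb R .
\]
Multiplying by $v$ and using \eqref{adm}, we get
\[
 \int_{\bb R}|G|v\,|\mc Cc+\kappa|\,dx\lesssim\sum_j\|F_j\|\,\|H_j\|<\infty .
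\]
By Lemma \ref{loglength} we have $|\mc Cc(x)+\kappa|\gtrsim(1+|x|)^{-1}$ outside a set of finite logarithmic length. On this exceptional set we use that $|G|v$ is bounded. It follows that $\int|G|v\,(1+|x|)^{-1}dx<\infty$. So $(ii)$ fails.

\step{Step 2: A factorization of $G_0$.}
It remains to prove that $(i)$ implies $(iii)$. Assume on the contrary that $(m_n)$ is a summation method and that $G/(x+i)\in X_G$.

The characteristic function of any interval $[-R,R]$ belongs to $X_G$, as one sees by taking $h=\bar G\,\mathbf 1_{[R+1,R+2]}$. Hence $G_0\in X_G$. By Lemma \ref{FR} there is an outer function $\phi=\mc C(Gh)$ with $G_0/\phi\in L^2$. Since $e^{i\pi z}G_0\in H^2$, the Smirnov maximum principle gives
\[
 e^{i\pi z}G_0=f\phi,\qquad f\in H^2 .
\]
For $0\le\eta\le2\pi$ put
\[
 F_\eta:=e^{-i\pi z}P_{[0,2\pi-\eta]}f,\qquad F_\eta^*:=e^{i\eta z}F_\eta,\qquad h_\eta:=e^{-i\eta x}h .
\]
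The spectra of $F_\eta$ and $F_\eta^*$ lie in $[-\pi,\pi-\eta]$ and $[-\pi+\eta,\pi]$, respectively. So both functions belong to $\PW$, and their norms are at most $\|f\|$. Since $F_\eta^*h_\eta=F_\eta h$ on $\bb R$, we have
\begin{equation}\label{modul}
 [F_\eta^*,h_\eta]=[F_\eta,h],\qquad
 \Psi_{F_\eta^*,h_\eta}-\Psi_{F_\eta,h}=2\pi i\,F_\eta\,\phi_\eta .
\end{equation}
The operator $u\mapsto e^{-i\pi x}K*(e^{i\pi x}u)$ acts on $\PW$ as the Fourier multiplier $\frac12-\frac\xi{2\pi}$. Therefore Lemma \ref{fejer} and \eqref{modul} yield
\begin{equation}\label{half}
 \frac12G_0+\frac i{2\pi}G_0'=\frac1{4\pi^2i}\int_0^{2\pi}\big(\Psi_{F_\eta^*,h_\eta}-\Psi_{F_\eta,h}\big)\,d\eta .
\end{equation}
This holds on $\bb R$, and hence everywhere, because both sides are entire.

\step{Step 3: End of proof.}
For a bounded operator $M$ on $\PW$ set
\[
 \ell(M):=\frac i{4\pi^2}\int_0^{2\pi}\big([MF_\eta^*,h_\eta]-[MF_\eta,h]\big)\,d\eta .
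\]
By \eqref{modul} we have $\ell(I)=0$. So \eqref{method} and dominated convergence imply $\ell(M_{m_n})\to0$. On the other hand, $\ell(M_{m_n})$ can be computed from \eqref{psi1} and \eqref{half}. Since $G_0(\lambda_0)=G'(\lambda_0)$ and $G_0$ vanishes at the other points of $\Lambda$, we find
\begin{equation}\label{plus}
 \ell(M_{m_n})=\frac12\,m_n(\lambda_0)+\frac i{2\pi}\sum_{\lambda\in\Lambda}m_n(\lambda)\frac{G_0'(\lambda)}{G'(\lambda)}\longrightarrow0 .
\end{equation}

The conjugate set $\bar\Lambda$ is exact, with generating function $G^\#$, and $X_{G^\#}=X_G$. The multipliers $\bar\lambda\mapsto\overline{m_n(\lambda)}$ correspond to the operators $F\mapsto(M_{m_n}F^\#)^\#$, which again satisfy \eqref{method}. We apply \eqref{plus} to these data and take complex conjugates:
\[
 \frac12\,m_n(\lambda_0)-\frac i{2\pi}\sum_{\lambda\in\Lambda}m_n(\lambda)\frac{G_0'(\lambda)}{G'(\lambda)}\longrightarrow0 .
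\]
Adding this to \eqref{plus} gives $m_n(\lambda_0)\to0$. But a summation method reproduces $e^{i\lambda_0t}$, so $m_n(\lambda_0)\to1$. This is a contradiction.
\end{proofof}

The first consequence is that the zeros matter only through the size of $G$.

\begin{corollary}\label{modulus}
Let $\Lambda_1$ and $\Lambda_2$ be exact sets whose generating functions have comparable moduli on $\bb R$. If one of them has a linear summation method, then so does the other.
\end{corollary}
\begin{proof}
Condition $(ii)$ of Theorem \ref{main} is the same for both sets.
\end{proof}

Next we give explicit sufficient conditions. The first and the third each contain the case $|G|^2\in A_2$ of \cite{BL}. The third one involves only a sequence of points on the imaginary axis.

\begin{corollary}\label{suff}
Each of the following conditions implies that an exact set has a linear summation method, and hence is hereditarily complete.
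\begin{enumerate}[$(i)$]
\item There is an $A_2$ weight $w\ge|G|^2$ with $\int_{\bb R}|G|\,w^{-1/2}(1+|x|)^{-1}dx=\infty$.
\item For one of the functions $q$ in \eqref{q}, $\int_{\bb R}|G|^2|q|^{-1}(1+|x|)^{-1}dx=\infty$.
\item With $p_y(x):=\frac y{\pi(x^2+y^2)}$,
\[
 \liminf_{y\to+\infty}\ \Big(\int_{\bb R}|G|^2p_y\,dx\Big)\exp\Big(-\int_{\bb R}p_y\log|G|^2\,dx\Big)<\infty .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For $(i)$ and $(ii)$ use Examples \ref{exA2} and \ref{exq}. For $(iii)$, suppose that there is no method. Then $|G|\le|x+i||f||\phi|$ with $f\in L^2$ and $\phi=\mc C(Gh)$, and by Lemma \ref{FR} we may assume that $\phi$ is outer. Jensen's inequality gives
\[
 \exp\int_{\bb R}p_y\log|G|\,dx\le(y+1)\,|\phi(iy)|\int_{\bb R}|f|p_y\,dx .
\]
The last integral is $o(y^{-1/2})$. By the Schwarz inequality, $|\phi(iy)|^2\lesssim y^{-1}\int|G|^2p_y\,dx$. Hence the expression in $(iii)$ tends to infinity.
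\end{proof}

\section{Hereditary completeness without summability}

In this section we move a lacunary sequence of integers to the right. Perturbations of this kind were used in \cite{BBB} to destroy hereditary completeness. We show that summability is lost strictly earlier.

\begin{theorem}\label{example}
Let $0\le\gamma\le2$. Put $t_k:=2^{k^2}$, $d_k:=\frac12+\big\lfloor k^\gamma\,2^{k(k+1)/2}\big\rfloor$ and
\[
 \Lambda_\gamma:=\big(\bb Z\setminus\{t_k:\,k\ge5\}\big)\cup\{t_k+d_k:\,k\ge5\} .
\]
Then $\Lambda_\gamma$ is exact, and the following statements hold.
\begin{enumerate}[$(i)$]
\item $\Lambda_\gamma$ has a linear summation method if and only if $\gamma\le1$.
\item If $\gamma\le\frac32$, then $\Lambda_\gamma$ is hereditarily complete.
\end{enumerate}
In particular, for $1<\gamma\le\frac32$ the real separated set $\Lambda_\gamma$ is hereditarily complete and has no linear summation method.
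\end{theorem}

We begin with some estimates. Put $r_k:=2^{k(k+1)}$. Then
\begin{equation}\label{scales}
\begin{gathered}
 r_k=2^kt_k=2^{-k-1}t_{k+1}=4^kr_{k-1},\\
 d_k\asymp k^\gamma r_k^{1/2},\qquad d_k/t_k\asymp k^\gamma r_{k-1}^{-1/2}.
\end{gathered}
\end{equation}
Also $d_k\le t_k/4$ for $k\ge5$. Set
\[
 g(z):=\prod_{k\ge5}\Big(1+\frac{d_k}{t_k-z}\Big),\qquad G(z):=g(z)\sin\pi z .
\]
The function $G$ is entire, and has simple zeros exactly at $\Lambda_\gamma$. Let $D_k:=\{|z-t_k|<t_k/2\}$. Since $\sum d_k/t_k<\infty$, we have $|g|\asymp1$ outside these discs, and in $D_k$ the modulus of $g$ is comparable to that of its $k$-th factor. In particular,
\begin{equation}\label{spike}
\begin{aligned}
 |G(x)|&\lesssim1+\frac{d_k}{1+|x-t_k|},&&x\in D_k\cap\bb R,\\
 |G(x)|&\asymp d_k,&&t_k\le x\le t_k+\tfrac12 .
\end{aligned}
\end{equation}
It follows that $G/(z-\lambda)\in\PW$ for all $\lambda\in\Lambda_\gamma$. For every $F\in\PW$ the cardinal series gives
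\begin{equation}\label{cardinal}
 \frac{F(z)}{G(z)}=\frac1{\pi g(z)}\sum_{n\in\bb Z}\frac{(-1)^nF(n)}{z-n} .
\end{equation}
If $F$ vanishes on $\Lambda_\gamma$, this quotient is entire. It is uniformly bounded on the circles $|z|=r_k+\frac12$ and tends to $0$ along the imaginary axis, so $F=0$. Thus $\Lambda_\gamma$ is exact and $G$ is its generating function.

\begin{proofof}{Theorem \ref{example}, $(i)$}
\step{Step 1: The case $\gamma\le1$.}
Put $J_k:=[r_k,2r_k]$ and $v:=\sum_{k\ge5}k^{-\gamma}\mathbf 1_{J_k}$. On $J_k$ we have $|G(x)|\asymp|\sin\pi x|$. Hence
\[
 \int_{\bb R}\frac{|G|v}{1+|x|}\,dx\asymp\sum_kk^{-\gamma}=\infty .
\]
Let us check that $v$ is admissible. If $h$ vanishes on all discs $D_j$, then \eqref{adm} holds because $|Gh|\lesssim|h|$ and $v\le1$. Now let $h_j$ be supported in $D_j\cap\bb R$. By \eqref{spike}, the $L^2$-norm of $G$ over this interval is $O(d_j)$. The distance from $J_k$ to $D_j$ is comparable to $\max(r_k,t_j)$. Using \eqref{scales} we get
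\[
 \big\|v\mathbf 1_{J_k}\mc C(Gh_j)\big\|\lesssim\frac{k^{-\gamma}r_k^{1/2}d_j}{\max(r_k,t_j)}\,\|h_j\|\lesssim2^{-|j-k|}\|h_j\| .
\]
The matrix $(2^{-|j-k|})$ is bounded on $\ell^2$, so $v$ is admissible. By Theorem \ref{main} a summation method exists.

\step{Step 2: The case $\gamma>1$.}
Let $v$ be admissible. Test \eqref{adm} with $h=\bar G\,\mathbf 1_{[t_k,t_k+1/2]}$. By \eqref{spike} we have $\|h\|\asymp d_k$, and $|\mc C(Gh)(x)|\asymp d_k^2/|x-t_k|$ for $|x-t_k|\ge1$. Thus
\begin{equation}\label{test}
 \int_{|x-t_k|\ge1}\frac{v(x)^2}{(x-t_k)^2}\,dx\lesssim d_k^{-2}.
\end{equation}
We estimate $\int|G|v\,|x|^{-1}dx$ over three ranges by the Schwarz inequality. In the first two of them $G$ is bounded. We use \eqref{test} with index $k$ in the first and third range, and with index $k+1$ in the second:
\begin{align*}
 \int_{2t_k\le|x|\le r_k}\frac{|G|v}{|x|}\,dx&\lesssim\frac{r_k^{1/2}}{d_k}\lesssim k^{-\gamma},\\
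 \int_{r_k\le|x|\le t_{k+1}/2}\frac{|G|v}{|x|}\,dx&\lesssim\frac{t_{k+1}}{d_{k+1}}\,r_k^{-1/2}\lesssim k^{-\gamma},\\
 \int_{t_k/2\le|x|\le2t_k}\frac{|G|v}{|x|}\,dx&\lesssim\frac1{t_k}+\frac1{t_k}\cdot\frac{t_k^{3/2}}{d_k}\lesssim2^{-k/2}.
\end{align*}
In the last line, the first term accounts for $|x-t_k|\le1$, where we use that $|G|v$ is bounded. On the rest of that range $|G(x)|\,|x-t_k|\lesssim t_k$ by \eqref{spike}. All three bounds are summable in $k$. So condition $(ii)$ of Theorem \ref{main} fails.
\end{proofof}

\begin{proofof}{Theorem \ref{example}, $(ii)$}
Suppose that $\gamma\le\frac32$ and that $\Lambda_\gamma$ is not hereditarily complete. By Lemma \ref{dual} there is an annihilating pair $F,H\in\PW$ such that the numbers $c_n:=F(n)H(n)$ satisfy $\sum_nc_n=1$. As in \cite{BBB}, we turn this into an identity between Cauchy sums.

The integral defining $\Psi_{F,H}(z)$ is the pairing of two elements of $\PW$, so it equals the corresponding sum over $\bb Z$. By Lemma \ref{const},
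\begin{equation}\label{identity}
 \frac{F(z)}{G(z)}\,\phi(z)=\kappa+\sum_{n\in\bb Z}\frac{c_n}{z-n},\qquad
 \phi(z):=\sum_{j\ge5}\frac{G(t_j)H(t_j)}{z-t_j},
\end{equation}
with a constant $\kappa$. Letting $z\to\infty$ along the imaginary axis shows that $\kappa=0$.

Let $N_k:=\{n\in\bb Z:\ t_k\le|n|<t_{k+1}\}$, and put
\begin{gather*}
 \varepsilon_k:=k^{-2}+\sum_{n\in N_k}|c_n|,\qquad
 \alpha_k^2:=k^{-2}+\sum_{n\in N_k}|F(n)|^2,\\
 \beta_k:=|H(t_k)|+|H(t_{k+1})| .
\end{gather*}
Then
\begin{equation}\label{summable}
 \sum_k\big(\varepsilon_k+\alpha_k^2+\beta_k^2\big)<\infty .
\end{equation}
In what follows $k$ is large, constants do not depend on $k$, and $z=x+iy$ belongs to
\[
 \Omega_k:=\big\{z:\ k^{-5}r_k\le|z|\le k^5r_k,\ \ |y|\ge4\varepsilon_k|z|\big\} .
\]
On this set $|y|\ge1$ and $|g|\asymp1$. Moreover, both $t_k/|z|$ and $|z|/t_{k+1}$ are at most $k^52^{-k}$.

\step{Step 1: A lower bound for $\phi$.}
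Split the sum in \eqref{cardinal} into the parts $|n|<t_k$, $n\in N_k$ and $|n|\ge t_{k+1}$. The Schwarz inequality gives
\[
 \Big|\frac{F(z)}{G(z)}\Big|\lesssim\frac{t_k^{1/2}}{|z|}+\frac{\alpha_k}{|y|^{1/2}}+\frac1{t_{k+1}^{1/2}}\lesssim\frac{\alpha_k}{|y|^{1/2}} .
\]
The same splitting shows that
\[
 \Big|\sum_{n\in\bb Z}\frac{c_n}{z-n}-\frac1z\Big|\le\frac{\varepsilon_k}{|y|}+\frac{o(1)}{|z|}\le\frac1{2|z|} .
\]
By \eqref{identity}, therefore,
\begin{equation}\label{lower}
 |\phi(z)|\gtrsim\frac{|y|^{1/2}}{\alpha_k|z|}\gtrsim k^{-7/2}r_k^{-1/2},\qquad z\in\Omega_k .
\end{equation}

\step{Step 2: Only two poles of $\phi$ matter.}
Put $a:=G(t_k)H(t_k)$ and $b:=-G(t_{k+1})H(t_{k+1})/t_{k+1}$. By \eqref{scales} and \eqref{spike},
\begin{equation}\label{ab}
 |a|\lesssim k^\gamma\beta_k\,r_k^{1/2},\qquad|b|\lesssim k^\gamma\beta_k\,r_k^{-1/2}.
\end{equation}
Estimating the terms $j<k$, $j=k$, $j=k+1$ and $j>k+1$ of $\phi$ separately, we obtain
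\[
 \Big|\phi(z)-\frac az-b\Big|\lesssim\frac{d_{k-1}}{|z|}+\frac{|a|t_k}{|z|^2}+\frac{|b||z|}{t_{k+1}}+\frac{d_{k+2}}{t_{k+2}}
 \lesssim k^{12}2^{-k}r_k^{-1/2}.
\]
This is negligible in comparison with \eqref{lower}. Hence
\begin{equation}\label{linear}
 |a+bz|\gtrsim\frac{|y|^{1/2}}{\alpha_k},\qquad z\in\Omega_k .
\end{equation}

\step{Step 3: End of proof.}
Use \eqref{linear} at the points $ik^{-4}r_k$ and $ik^4r_k$. Together with \eqref{ab} and $\gamma\le\frac32$, this yields $|a|\gtrsim k^{-2}r_k^{1/2}$ and $|b|\gtrsim k^{-2}r_k^{-1/2}$. So the zero $s:=-a/b$ of $a+bz$ satisfies
\[
 k^{-7/2}r_k\lesssim|s|\lesssim k^{7/2}r_k .
\]
Take $z:=s\pm8i\varepsilon_k|s|$, where the sign is that of $\Im s$ (either sign if $s$ is real). Then $|s|\le|z|\le2|s|$ and $|y|\ge8\varepsilon_k|s|$, so $z\in\Omega_k$. At this point \eqref{linear} reads
\[
 8\varepsilon_k|a|\gtrsim\alpha_k^{-1}\big(\varepsilon_k|a|/|b|\big)^{1/2},
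\]
that is, $\varepsilon_k\alpha_k^2|ab|\gtrsim1$. By \eqref{ab} it follows that $\varepsilon_k\alpha_k^2\beta_k^2\gtrsim k^{-2\gamma}\ge k^{-3}$. The inequality between arithmetic and geometric means now gives $\varepsilon_k+\alpha_k^2+\beta_k^2\gtrsim1/k$ for all large $k$. This contradicts \eqref{summable}.
\end{proofof}

\begin{remark}
The proof of Theorem \ref{main} uses the translation structure of $\PW$ in Lemmas \ref{const} and \ref{fejer}. We do not know the corresponding criterion for systems of reproducing kernels in an arbitrary de~Branges space.
\end{remark}

\appendix
\section{Cauchy integrals off sets of finite logarithmic length}

Here we prove the estimate that was needed in Step 1 of the proof of Theorem \ref{main}. The use of \eqref{weak} on dyadic intervals is modelled on \cite[Appendix A]{BW}.

\begin{lemma}\label{loglength}
Let $c\in L^1(\bb R)$ with $\int c\,dx\ne0$, and let $\kappa\in\bb C$. Then there is a set $e$ of finite logarithmic length such that
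\[
 |\mc Cc(x)+\kappa|\gtrsim\frac1{1+|x|},\qquad x\in\bb R\setminus e .
\]
\end{lemma}
\begin{proof}
We may assume that $\int c\,dx=-2\pi i$. For $k\ge0$ let $\Delta_k:=\{2^k\le|x|<2^{k+1}\}$, and let $c_k$ be the restriction of $c$ to $\{2^{k-1}\le|t|<2^{k+2}\}$. If $x\in\Delta_k$ and $t$ lies outside the latter set, then $|x/(t-x)|\le2$. By dominated convergence,
\[
 \sup_{x\in\Delta_k}\big|x\,\mc C(c-c_k)(x)-1\big|\to0,\qquad k\to\infty .
\]
By \eqref{weak}, the set $e_k:=\{x\in\Delta_k:\ |\mc Cc_k(x)|>2^{-k-3}\}$ has logarithmic length $O(\|c_k\|_{L^1})$. Moreover, $\sum_k\|c_k\|_{L^1}\le3\|c\|_{L^1}$.

For large $|x|$ outside $\bigcup_ke_k$ we thus have $|x\,\mc Cc(x)-1|\le\frac12$. At such points $|\mc Cc(x)|\ge\frac1{2|x|}$, which settles the case $\kappa=0$. Also $\mc Cc(x)\to0$ along them, which settles the case $\kappa\ne0$. Let $e$ be the union of the sets $e_k$ and a sufficiently large bounded interval.
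\end{proof}

\section{Summary of results}

\heading{a. Conditions for an exact set to have a linear summation method.}
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|l}
 \text{condition on }G&\text{status}\\ \hline\hline
 \int\frac{|G|v}{1+|x|}\,dx=\infty\text{ for some }v\text{ with \eqref{twoweight}}&\text{necessary and sufficient}\\ \hline
 G/(x+i)\notin X_G&\text{necessary and sufficient}\\ \hline
 |G|^2\le w\in A_2,\quad\int\frac{|G|}{\sqrt w\,(1+|x|)}\,dx=\infty&\text{sufficient}\\ \hline
 \int\frac{|G|^2}{|q|(1+|x|)}\,dx=\infty,\quad q\text{ as in \eqref{q}}&\text{sufficient}\\ \hline
 \liminf_{y\to\infty}\big(\int|G|^2p_y\big)\exp\big(-\int p_y\log|G|^2\big)<\infty&\text{sufficient}\\ \hline
\end{array}
\]

\heading{b. The sets $\Lambda_\gamma$.}
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
 &\text{summation method}&\text{hereditarily complete}\\ \hline\hline
 0\le\gamma\le1&\text{yes}&\text{yes}\\ \hline
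 1<\gamma\le\frac32&\text{no}&\text{yes}\\ \hline
 \frac32<\gamma\le2&\text{no}&\text{not decided here}\\ \hline
\end{array}
\]

\end{document}
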